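\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ww}{\omega^\omega}
\newcommand{\wless}{\omega^{<\omega}}
\newcommand{\tless}{2^{<\omega}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\leT}{\leq_T}
\newcommand{\restr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\dg}[1]{\mathbf{#1}}

\title{1-Genericity, Minimal Covers and the Meet Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every 1-generic degree is a minimal cover, and that some
1-generic degree below $\dg 0'$ has neither the meet property nor the
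complementation property. This answers three questions of Barmpalias,
Day and Lewis-Pye \cite{BDL}. The first proof reads a 1-generic set as
a generic run of a minimal degree construction, together with a path
through that run. The second is a priority argument.
\end{abstract}

\maketitle

Barmpalias, Day and Lewis-Pye \cite{BDL} asked three questions about
the degrees below a 1-generic degree (see
Definition~\ref{def:properties} for the terms). Is every 1-generic
degree a minimal cover? Does every 1-generic degree have the
complementation property? Does every 1-generic degree have the meet
property? We show that the answer to the first question is yes
(Corollary~\ref{cor:cover}) and that the answer to the other two is no
(Corollary~\ref{cor:meet}).

The questions are part of the problem of deciding which properties of
sufficiently generic degrees hold for all 1-generic degrees. Many do
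not. A 1-generic degree can bound a minimal degree \cite{CD,K90} and
can have a strong minimal cover \cite{K00}. Recently Zhao \cite{Zhao},
whose note was our starting point, showed that it can also be almost
everywhere dominating. None of this is possible for a 2-generic degree
(see \cite{J}). On the positive side, Kumabe proved that every
2-generic degree is a minimal cover \cite{Kcover} and has the
complementation property \cite{Kcomp}, and it was shown in \cite{BDL}
that every 1-generic degree has the join property. To our knowledge
these were the best results on the three questions. Our theorems show
that the first of Kumabe's results holds at level one and the second
does not.

The difficulty at level one is that a functional which is total on a
1-generic set $G$ need not converge on a dense set of strings above any
initial segment of $G$. So we cannot wait for it to converge on the
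other strings that we wish to keep as alternatives to $G$. In the first
proof we never wait: the lower degree records a walk through a tree,
and the walk may return to alternatives that it has left behind. The
nested partial splitting trees used there come from the constructions
of a minimal degree below $\dg 0'$ by Sacks \cite{Sacks} and Shoenfield
\cite{Shoenfield}. Building a tree together with a generic path is
familiar from Steel's forcing \cite{Steel}. As in \cite{CD,BDL,Zhao},
we use 1-genericity through r.e.\ sets which are dense along $G$. Both
main proofs are self-contained.

For strings, $\sqsubseteq$ is the initial segment relation,
$\sigma\perp\tau$ means that $\sigma$ and $\tau$ are incomparable, and
$\lh(\sigma)$ is the length of $\sigma$. Let $(W_e)$ list the r.e.\
subsets of $\tless$. We present the Turing functionals as a uniformly
recursive sequence of monotone maps $\Phi_e:\wless\to\tless$ with
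$\lh(\Phi_e(\sigma))\leq\lh(\sigma)$, in which each map occurs
infinitely often, and we put $\Phi_e^f=\bigcup_n\Phi_e(f\restr n)$. A
subset $V$ of a tree is \emph{dense along} a path if each node of the
path has an extension in $V$, and the path \emph{meets} $V$ if one of
its nodes is in $V$. Thus $G\in 2^\omega$ is \emph{1-generic} exactly
when it meets every $W_e$ which is dense along it.

\begin{definition}\label{def:properties}
Let $\dg g$ be a Turing degree.
\begin{enumerate}[label=(\alph*)]
\item $\dg g$ is a \emph{minimal cover} of $\dg b$ if $\dg b<\dg g$ and
      no degree lies strictly between them. It is a minimal cover if
      there is such a $\dg b$.
\item $\dg g$ has the \emph{meet property} if for every $\dg b<\dg g$
      there is a nonzero $\dg c\leq\dg g$ with $\dg b\wedge\dg c=\dg 0$.
\item $\dg g$ has the \emph{complementation property} if for every
      nonzero $\dg b<\dg g$ there is $\dg c<\dg g$ with
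      $\dg b\wedge\dg c=\dg 0$ and $\dg b\vee\dg c=\dg g$.
\end{enumerate}
\end{definition}

We first move from $\tless$ to other trees, by the block coding which
is also used in \cite{Zhao}.

\begin{lemma}\label{lem:transfer}
Let $T$ be a recursive rooted tree, with a recursive parent function,
in which every node has infinitely many children. For every 1-generic
set $G$ there is a path $X\equiv_T G$ through $T$ which meets every
r.e.\ subset of $T$ that is dense along $X$.
\end{lemma}

\begin{proof}
Let $c$ send the root to the empty string and the $k$-th child of $x$
to $c(x)1^k0$. Since $G$ has infinitely many zeros, the nodes $x$ with
$c(x)\sqsubseteq G$ form a path $X$, and $X\equiv_T G$. If $V$ is r.e.\
and dense along $X$, then $c(V)$ is r.e.\ and dense along $G$. So $G$
meets $c(V)$, and $X$ meets $V$.
\end{proof}

We apply the lemma to the following tree. It carries two orders: the
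initial segment relation $\sqsubseteq$, and a smaller ancestor relation
$\preceq$, which is the tree order.

\begin{definition}[Runs]\label{def:run}
A \emph{run} is a finite sequence of steps, defined by recursion on its
length. The empty sequence $\emptyset$ is a run. The initial segments
of a run $\rho$ are called the \emph{nodes} of $\rho$. Each nonempty
run has a \emph{parent}, which is one of its proper initial segments.
We write $x\preceq y$ if $x$ is $y$ or an ancestor of $y$. If
$\emptyset\prec y_1\prec\dots\prec y_k=y$ lists the ancestors of $y$,
put $\Phi_e[y]=\Phi_e(y_1\ldots y_k)$, where runs are coded by numbers.
Runs $u,v$ are \emph{$e$-split} if $\Phi_e[u]\perp\Phi_e[v]$.

A run $\rho$ determines a set of finite sequences, its \emph{active
strategies}. Each active $\alpha$ has a set $A_\alpha$ of nodes of
$\rho$ and a binary tree $S_\alpha\subseteq A_\alpha$, ordered by
$\preceq$, with root $r_\alpha$. The tree $S_\alpha$ is obtained from
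$\{r_\alpha\}$ by the splittings for $\alpha$ which occur in $\rho$
(see below), and $\alpha$ is \emph{trivial} if there are none. The
active strategies are generated as follows.
\begin{enumerate}[label=(\alph*)]
\item The empty strategy is active. Its root is the empty run, and
      $A_\emptyset$ is the set of all nodes of $\rho$.
\item If $\alpha$ is active and $\ell$ is a leaf of $S_\alpha$, then
      $\gamma=\alpha\cat(0,\ell)$ is active, with $r_\gamma=\ell$ and
      $A_\gamma=A_\alpha$.
\item If $\alpha$ is active and $r$ is an immediate successor of
      $r_\alpha$ in $S_\alpha$, then $\gamma=\alpha\cat(1,r)$ is
      active, with $r_\gamma=r$ and $A_\gamma=S_\alpha$.
\end{enumerate}
A node $x$ is \emph{admissible} if it extends a leaf of $S_\alpha$ for
every active $\alpha$ with $r_\alpha\preceq x$.

A \emph{step} extending $\rho$ has three parts.
\begin{enumerate}[label=(\roman*)]
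\item Either nothing, or a \emph{splitting} $(\alpha,\ell,u,v)$. Here
      $\alpha$ is active, $\ell$ is a leaf of $S_\alpha$, and
      $u,v\in A_\alpha$ extend $\ell$ and are $\lh(\alpha)$-split. The
      splitting adds $u$ and $v$ to $S_\alpha$.
\item A node of $\rho$ which is admissible once (i) has been performed.
      This node is the parent of the new run.
\item An arbitrary natural number, the \emph{label}.
\end{enumerate}
\end{definition}

As a run is extended, a strategy is trivial when it becomes active, and
its two sets can only grow while it is active. Once it ceases to be
active it is never active again. Trivial strategies put no restriction
on admissible nodes, and only finitely many strategies are nontrivial.
Hence the set of runs is recursive. Note also that if
$\gamma\sqsupseteq\alpha$ is active, then $S_\gamma\subseteq A_\alpha$
and $r_\alpha\preceq r_\gamma$.

\begin{lemma}\label{lem:self}
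Every run $\rho$ is admissible as a node of itself. It remains
admissible after any splitting $(\alpha,\ell,u,v)$ with
$u\preceq\rho$.
\end{lemma}

\begin{proof}
The first assertion is clear for the empty run. Otherwise the parent of
$\rho$ is admissible, and $\rho$ is not the root of any strategy, so
$\rho$ is admissible. A splitting as above changes only $S_\alpha$, and
$\rho$ extends its new leaf $u$. The strategies which become active are
trivial.
\end{proof}

By varying the label we see that every run has infinitely many
children, so Lemma~\ref{lem:transfer} applies to the tree of runs. The
next lemma says that the first splitting of a strategy keeps both of
its sides within reach.

\begin{lemma}\label{lem:key}
In a given run, let $\alpha$ be active and suppose that some admissible
node $x$ extends $r_\alpha$. Then every immediate successor $r$ of
$r_\alpha$ in $S_\alpha$ has an admissible extension.
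\end{lemma}

\begin{proof}
Say that a node $y$ \emph{obeys} $\gamma$ if $y$ extends a leaf of
$S_{\gamma'}$ for every active $\gamma'\sqsupseteq\gamma$ with
$r_{\gamma'}\preceq y$. A \emph{$\gamma$-witness} is a maximal element
of $A_\gamma$ which extends $r_\gamma$ and obeys $\gamma$. A leaf of
$S_\gamma$ is \emph{good} if it obeys each active strategy of the form
$\gamma\cat(1,r')$. We make three observations.
\begin{enumerate}[label=(\arabic*)]
\item A $\gamma\cat(1,r')$-witness is a good leaf of $S_\gamma$. Indeed,
      it obeys the other strategy of this form vacuously.
\item If $\ell$ is a leaf of $S_\gamma$ and $y\succeq\ell$, then $y$
      obeys $\gamma\cat(1,r')$ if and only if $\ell$ does. Indeed, all
      the trees concerned are subsets of $S_\gamma$, and $y$ and $\ell$
      extend the same members of $S_\gamma$.
\item If $\ell$ is a good leaf of $S_\gamma$, then every
      $\gamma\cat(0,\ell)$-witness is a $\gamma$-witness. This follows
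      from (2), since an extension of $\ell$ obeys $\gamma\cat(0,\ell')$
      vacuously for $\ell'\neq\ell$.
\end{enumerate}

We show that every active $\gamma$ has a witness, by downward induction
on $\lh(\gamma)$. If $\gamma$ is longer than every nontrivial strategy,
take any maximal element of $A_\gamma$ above $r_\gamma$. In general,
$S_\gamma$ has a good leaf: this is $r_\gamma$ if $\gamma$ is trivial,
and is given by (1) otherwise. Now apply (3).

Start with an $\alpha\cat(1,r)$-witness. We shorten the strategy one
entry at a time, keeping a witness which extends $r$. If the present
strategy is $\gamma\cat(1,r')$, then the present witness is a good leaf
$\ell$ of $S_\gamma$. Replace it by a $\gamma\cat(0,\ell)$-witness,
which is a $\gamma$-witness by (3). If the present strategy is
$\gamma\cat(0,\ell)$, then $\ell\preceq r_\alpha\preceq x$. As $x$ is
admissible, $\ell$ is good by (2), and the present witness is already a
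$\gamma$-witness. We end with a witness for the empty strategy, and
such a node is admissible.
\end{proof}

\begin{theorem}\label{thm:cover}
Let $X$ be a path through the tree of runs which meets every r.e.\ set
that is dense along it. Let $B$ be the union of the runs in $X$. Then
$B<_T X$, and every set $C\leT X$ satisfies
\[
   C\leT B\qquad\text{or}\qquad X\leT B\oplus C.
\]
\end{theorem}

\begin{proof}
Clearly $B\leT X$. We regard $B$ as an infinite run. Its nodes include
those of $X$, and in general many others. Put
$\Phi_e^X=\bigcup_{y\in X}\Phi_e[y]$. Every set recursive in $X$ is of
this form.

We define strategies $\alpha_e$ of length $e$, each active in all
sufficiently long initial segments of $B$. Write $A_e$ and $S_e$ for
the unions of the sets $A_{\alpha_e}$ and $S_{\alpha_e}$ over these
initial segments. Both are r.e.\ in $B$. We ensure that
$r_{\alpha_e}\in X$ and that $A_e\cap X$ is infinite. Start with the
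empty strategy. Given $\alpha_e$, there are two cases.

\smallskip
\noindent\emph{Case 1.}
Some $\ell\in S_e\cap X$ is never split for $\alpha_e$ in $B$. Put
$\alpha_{e+1}=\alpha_e\cat(0,\ell)$. We claim that
\begin{equation}\label{eq:nosplit}
   \text{no $v\in A_e$ with $v\succeq\ell$ is $e$-split from a node of $X$.}
\end{equation}
Suppose that such a $v$ is $e$-split from $u\in X$. By moving $u$ up
along $X$, we may assume that $u\in A_e$ and $u\succeq\ell$. For every
sufficiently long $x\in X$, the tuple $(\alpha_e,\ell,u,v)$ is a
possible splitting for the run $x$, and $u\preceq x$. By
Lemma~\ref{lem:self}, some child of $x$ performs this splitting. Thus
the recursive set of runs in which $\ell$ has been split for $\alpha_e$
is dense along $X$. So $X$ meets it, contrary to the choice of $\ell$.

If $\Phi_e^X$ is total, it follows that $\Phi_e^X\leT B$. To compute
the $n$-th bit, search for $v\in A_e$ with $v\succeq\ell$ and
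$\lh(\Phi_e[v])>n$. The search ends because $A_e\cap X$ is infinite,
and the answer is correct by \eqref{eq:nosplit}.

\smallskip
\noindent\emph{Case 2.}
Every $\ell\in S_e\cap X$ is split for $\alpha_e$ in $B$, say into $u$
and $v$. A sufficiently long $x\in X$ is admissible in itself, so it
extends a leaf of the tree $S_{\alpha_e}$ of the run $x$. That leaf
extends $u$ or $v$. Hence one of $u,v$ lies on $X$, and $S_e\cap X$ is
infinite. Put $\alpha_{e+1}=\alpha_e\cat(1,r)$, where $r$ is the
immediate successor of $r_{\alpha_e}$ in $S_e$ which lies on $X$.

In this case $X\leT B\oplus\Phi_e^X$. Given $\ell\in S_e\cap X$, find
its splitting in $B$. Exactly one of the two new nodes has a
$\Phi_e$-value which is an initial segment of $\Phi_e^X$, and that node
lies on $X$.

\smallskip
This proves the dichotomy. It remains to show that $X\not\leT B$.

First, Case 2 occurs for infinitely many $e$. Otherwise $A_e$ is the
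same set $A$ for all large $e$, and $A$ is either the set of all nodes
of $B$ or the tree $S_d$ for some $d$ in Case 2. We find $d$ such that
every $\ell\in X$ has an extension in $A$ which is $d$-split from a
node of $X$. If $A=S_d$, this $d$ works. If $A$ is the set of all
nodes, let $\Phi_d(y_1\ldots y_k)$ be the string of parities of the
last labels of $y_1,\dots,y_k$. Any run $x$ can be extended by two
steps without splittings, both with parent $x$, and with labels $0$ and
$1$. This gives $d$-split children $x_0\sqsubseteq x_1$ of $x$. The
runs $x_1$ obtained in this way from runs $x\succeq\ell$ form a
recursive set which is dense along $X$. So one of them lies on $X$, and
the corresponding $x_0$ is a node of $B$, as required. Now a large $e$
with $\Phi_e=\Phi_d$ contradicts \eqref{eq:nosplit}.

It follows that the roots $r_{\alpha_e}$ are cofinal in $X$. Suppose
that $X\leT B$. Then there is an r.e.\ relation $R$ such that $w\in X$
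if and only if $R(\rho,w)$ holds for some $\rho\sqsubseteq B$. Let
\[
   V=\{y:R(\rho,w)\text{ for some $\rho\sqsubseteq y$ and some $w$
   which is $\preceq$-incomparable with $y$}\}.
\]
This set is r.e., and $X$ does not meet it. Given $z\in X$, choose $e$
in Case 2 with $z\preceq r_{\alpha_e}$. Let $r\in X$ and $r'\notin X$
be the immediate successors of $r_{\alpha_e}$ in $S_e$. Choose
$x\in X$ extending $r$, so long that this splitting occurs in $x$ and
$R(\rho,r)$ holds for some $\rho\sqsubseteq x$. By
Lemmas~\ref{lem:self} and~\ref{lem:key}, the run $x$ has an admissible
node extending $r'$. Extend $x$ by one step, with no splitting and with
this node as parent. The resulting run $y$ satisfies
$y\succeq r'\succeq z$ and is incomparable with $r$, so $y\in V$. Thus
$V$ is dense along $X$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:cover}
Every 1-generic degree is a minimal cover.
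\end{corollary}

\begin{proof}
Given a 1-generic $G$, take $X\equiv_T G$ from Lemma~\ref{lem:transfer}
and $B$ from Theorem~\ref{thm:cover}. If $B\leT C\leT G$, then
$C\equiv_T B$ or $C\equiv_T G$.
\end{proof}

\begin{corollary}\label{cor:haught}
Every 1-generic degree below $\dg 0'$ is a minimal cover of a 1-generic
degree.
\end{corollary}

\begin{proof}
No 1-generic degree is minimal \cite{J}, so the degree which it covers
is nonzero. Haught \cite{Haught} proved that every nonzero degree below
a 1-generic degree $\dg g\leq\dg 0'$ is 1-generic.
\end{proof}

\begin{remark}
Corollary~\ref{cor:cover} does not extend to weakly 1-generic degrees.
These are the hyperimmune degrees \cite{Kurtz}, so they include
$\dg 0'$, which is not a minimal cover \cite{JS}.
\end{remark}

We turn to the meet property. We build a set $G\leT\emptyset'$ and a
function $B\leT G$ which satisfy the following requirements.
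\begin{align*}
 M_e:&\quad \text{if $\Phi_e^G$ is total and nonrecursive, then some
   nonrecursive set}\\
   &\quad\text{is recursive both in $B$ and in $\Phi_e^G$;}\\
 N_e:&\quad \Phi_e^B\neq G;\\
 Q_e:&\quad \text{$G$ meets $W_e$, or $W_e$ is not dense along $G$.}
\end{align*}
To satisfy $N_e$ we move $G$ to a spare string while keeping $B$ fixed.
This is safe for $M_i$ if the $\Phi_i$-image of the spare lies in a
region where the reduction built for $M_i$ can still be extended
freely. The strategy for $M_i$ either supplies such spares infinitely
often, or shows that $\Phi_i^G$ is partial or recursive in $B$. The
requirements $Q_e$ move $G$ to strings which we do not control, and
this can ruin spares. Each move ruins only a few, so we collect many.

\begin{definition}[Tables]
A \emph{table} $\Delta$ is a growing finite set of pairs of strings,
called the \emph{use} and the \emph{value}. We write $\Delta(\tau)$ for
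the longest value whose use is an initial segment of $\tau$, or the
empty string if there is none. A string is \emph{free} for $\Delta$ if
no use properly extends it. It is \emph{legal} to add $(\tau,\eta)$ to
$\Delta$ if $\tau$ is free and $\eta\sqsupseteq\Delta(\tau)$.
\end{definition}

If all additions are legal, then $\Delta(\tau)$ is well defined and is
monotone both in $\tau$ and in time. So in the limit $\Delta$ defines a
Turing functional.

The construction keeps a \emph{current string} $\sigma\in\tless$, a
table $\Gamma$ which will compute $B$ from $G$, and a finite tree of
strategies, unrelated to those of Definition~\ref{def:run}. The
strategies of depth $3e$, $3e+1$ and $3e+2$ work for $M_e$, $N_e$ and
$Q_e$ respectively. An $N$- or $Q$-strategy has at most one child. An
$M$-strategy has at most three, labelled $\infty$, $f$ and $w$. To
\emph{discard} a strategy is to remove it and its descendants forever.
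A strategy is named by the stage at which it is created.

An $M_e$-strategy $p$ has a table $\Psi_p$, and we write $\Phi_p$ for
$\Phi_e$. The values of $\Gamma$ lie in $\wless$. Each of their entries
is either $0$ or the code of a \emph{tag} $\langle p,\delta\rangle$,
where $\delta\in\tless$. The tag announces that $\delta$ is an initial
segment of the set which $p$ is building. For a strategy $\alpha$, let
$E(\alpha)$ be the set of $M$-strategies whose $\infty$-child is
$\alpha$ or an ancestor of $\alpha$.

\begin{definition}[Spares]\label{def:spare}
At a given moment, $u\in\tless$ is a \emph{spare for $\alpha$} if
\begin{enumerate}[label=(\alph*)]
\item $u\perp\sigma$, the string $u$ is free for $\Gamma$, and
      $\Gamma(u)\sqsubseteq\Gamma(\sigma)$;
\item for every $q\in E(\alpha)$, we have $\Phi_q(u)\perp\Phi_q(\sigma)$,
      the string $\Phi_q(u)$ is free for $\Psi_q$, and
      $\Psi_q(\Phi_q(u))\sqsubseteq\delta$ for some tag
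      $\langle q,\delta\rangle$ in $\Gamma(\sigma)$.
\end{enumerate}
\end{definition}

Here is the construction. Let $\sigma_0$ be the empty string. At each
stage we visit a descending chain of strategies, handing a string $u$
to each of them.

\smallskip
\noindent\emph{Stage $s\geq1$.}
Add $(\sigma_{s-1},\Gamma(\sigma_{s-1})\cat0)$ to $\Gamma$. Put
$\sigma=\sigma_{s-1}0$ and $u=\sigma_{s-1}1$, add $(u,\Gamma(u))$ to
$\Gamma$, and visit the root with $u$. A visit to a strategy which does
not yet exist creates it and ends the stage. When the stage ends,
extend $\sigma$ by zeros until it is longer than all earlier current
strings, all strings handed to strategies and all uses. Call the result
$\sigma_s$.

\smallskip
\noindent\emph{Visiting a $Q_e$-strategy.}
At its creation it takes the current string as its \emph{base}. At a
later visit, if it has not yet acted and some $\tau\in W_{e,s}$ extends
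its base, it \emph{acts}: put $\sigma=\tau$, discard its child and end
the stage. Otherwise visit its child with $u$.

\smallskip
\noindent\emph{Visiting an $N_e$-strategy $\alpha$.}
At its creation it stores the string handed to it as $u_\alpha$. At a
later visit, if it has not yet acted and
$\Phi_e(\Gamma(\sigma))\perp u_\alpha$, it \emph{acts} as follows. Add
$(u_\alpha,\Gamma(\sigma))$ to $\Gamma$, and add
\[
   \bigl(\Phi_q(u_\alpha),\,\Psi_q(\Phi_q(\sigma))\bigr)
\]
to $\Psi_q$ for each $q\in E(\alpha)$. Then put $\sigma=u_\alpha$,
discard the child and end the stage. If $\alpha$ does not act, visit
its child with $u$.

\smallskip
\noindent\emph{Visiting an $M$-strategy $p$.}
The strategy is always either \emph{waiting} or \emph{predicting}. It
begins waiting at its creation. Suppose that it has been waiting since
stage $t$. If $\lh(\Phi_p(\sigma))>\lh(\sigma_t)$, discard the
$w$-child, let $p$ begin predicting with \emph{base} $\sigma$, and end
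the stage. Otherwise visit the $w$-child with $u$.

A predicting strategy keeps a list of \emph{records}, each with a set
of strings as \emph{members}. It carries out the first instruction
which applies.
\begin{enumerate}[label=(P\arabic*)]
\item If a member $v$ of some record is a spare for $p$ and
      $\Phi_p(v)\perp\Phi_p(\sigma)$, then $p$ \emph{fires} through the
      least such $v$, as described below.
\item If no record is open, open one with no members, with
      \emph{prediction} $\Phi_p(\sigma)$ and with \emph{quota}
      $(3s+2)(|E(p)|+1)$. End the stage.
\item If the open record has fewer members than its quota, make $u$ a
      member. End the stage.
\item Close the open record, give it the \emph{trigger}
      $\Gamma(\sigma)$, and visit the $f$-child with $u$.
\end{enumerate}
When $p$ fires through $v$, it erases all its records, discards its
$f$-child and begins waiting. Let $\delta=\Psi_p(\Phi_p(\sigma))$. On
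its first, third, fifth, \dots\ firings, add
$(\Phi_p(\sigma),\delta0^s)$ and $(\Phi_p(v),\delta1)$ to $\Psi_p$, add
$(\sigma,\Gamma(\sigma)\cat\langle p,\delta0^s\rangle)$ to $\Gamma$,
and end the stage. On the other firings, add $(\Phi_p(v),\delta)$ to
$\Psi_p$, add $(\sigma,\Gamma(\sigma)\cat\langle p,\delta\rangle)$ to
$\Gamma$, and visit the $\infty$-child with $v$.

\smallskip
This completes the construction. Note that $\Psi_p$ changes only at
stages at which $p$ fires. Note also that if $v$ is handed to $\alpha$,
then $v$ is a use in $\Gamma$, and $\Phi_q(v)$ is a use in $\Psi_q$ for
every $q\in E(\alpha)$.

An \emph{event} is an action or a firing. An event after stage $t$ is
\emph{$t$-old} if it is the action of a strategy created at a stage
$\leq t$, or a firing through a string which entered the record at a
stage $\leq t$.

\begin{lemma}\label{lem:anchor}
Let $t$ be a stage.
\begin{enumerate}[label=(\roman*)]
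\item From the end of stage $t$ until the first $t$-old event, the
      current string, the strings handed to strategies and the uses
      added to $\Gamma$ all extend $\sigma_t$. The uses added to any
      $\Psi_p$ extend $\Phi_p(\sigma_t)$.
\item If $\alpha$ is visited at stage $t$, then for as long as $\alpha$
      is not discarded, every $t$-old event is an event of $\alpha$ or
      of a descendant of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by induction on time. The bases, stored strings and
members which are chosen after stage $t$ are current strings or strings
handed to strategies, so they extend $\sigma_t$. Events which are not
$t$-old use only these.

For (ii), consider the strategies which exist at the end of stage $t$.
The action of an ancestor of $\alpha$ discards $\alpha$. Let $q$ be an
$M$-strategy which is a proper ancestor of $\alpha$. If the path to
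$\alpha$ leaves $q$ by the $\infty$-child, then $q$ fired at stage $t$,
so it has no records and no other child. If the path leaves $q$ by the
$f$- or $w$-child, then the only other child which $q$ can have is its
$\infty$-child. In that case $q$ cannot fire, and its $\infty$-child
cannot be visited, without $\alpha$ being discarded.
\end{proof}

\begin{lemma}\label{lem:legal}
The following hold throughout the construction.
\begin{enumerate}[label=(\roman*)]
\item A string handed to $\alpha$ is a spare for $\alpha$ at that
      moment. For an $N$-strategy $\alpha$, the string $u_\alpha$ is a
      spare for $\alpha$ at every visit up to its action.
\item All additions to tables are legal.
\item If $p$ has not been discarded and $\langle p,\delta\rangle$ occurs
      in $\Gamma(\tau)$, then $\delta\sqsubseteq\Psi_p(\Phi_p(\tau))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use simultaneous induction on time. The two additions which open a
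stage are legal and preserve (iii), and the string handed to the root
is a spare for it. The current string then stays free for $\Gamma$
until the stage ends or a strategy acts. A spare which is passed on
unchanged is a spare for the child. It remains to consider firings and
$N$-strategies.

Suppose that $p$ fires through $v$, having begun to wait at stage $t$
and to predict at stage $t'$. At the end of stage $t'$ it had no
records, and the descendants which it had then have not been visited
since. By Lemma~\ref{lem:anchor}, there has been no $t'$-old event, and
\begin{equation}\label{eq:base}
   \text{both $\sigma$ and $v$ extend the base of $p$.}
\end{equation}
The $\Phi_p$-image of the base is longer than $\sigma_t$, and hence
longer than every use in $\Psi_p$. So $\Phi_p(\sigma)$ and $\Phi_p(v)$
are free for $\Psi_p$ and have the same value $\delta$. They are
incomparable by (P1). The additions are therefore legal, and the new
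tag satisfies (iii). If $v$ is handed to the $\infty$-child, then the
new tag makes it a spare for that child.

Next let $\alpha$ be an $N$-strategy created at stage $t$. There is no
$t$-old event until $\alpha$ acts or is discarded. So the current
string extends $\sigma_t$, and all new uses extend $\sigma_t$ or its
image under the relevant $\Phi_q$. Since $u_\alpha\perp\sigma_t$ and
$\Phi_q(u_\alpha)\perp\Phi_q(\sigma_t)$ for $q\in E(\alpha)$, the
string $u_\alpha$ remains a spare for $\alpha$. When $\alpha$ acts, the
addition to $\Gamma$ is legal by Definition~\ref{def:spare}(a). The
additions to the tables $\Psi_q$ are legal by
Definition~\ref{def:spare}(b) and (iii).

We must check (iii) for the new pair $(u_\alpha,\Gamma(\sigma))$. For
$p\in E(\alpha)$ it follows from the addition made to $\Psi_p$. Let $p$
be any other $M$-strategy which survives the action. There is an
ancestor $q$ of $\alpha$ such that the path to $\alpha$ leaves $q$ by
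the $f$- or $w$-child, and such that $p=q$ or $q\in E(p)$. If $q$ has
never fired, then $p$ has no tags. Otherwise let $t''$ be the last
stage at which $q$ fired. Since then $p$ has not fired, and by
Lemma~\ref{lem:anchor}(ii) there has been no $t''$-old event. As
$\alpha$ was created after stage $t''$, both $u_\alpha$ and every
current string since that stage extend $\sigma_{t''}$. Recall that
$\sigma_{t''}$ was longer than all uses at the end of stage $t''$. By
induction on the pairs added to $\Gamma$ since then, every tag
$\langle p,\delta\rangle$ in $\Gamma(\sigma)$ already occurred in
$\Gamma(\sigma_{t''})$ at that time. Hence
\[
   \delta\sqsubseteq\Psi_p(\Phi_p(\sigma_{t''}))
   \sqsubseteq\Psi_p(\Phi_p(u_\alpha)).\qedhere
\]
\end{proof}

The next lemma is the reason for the quota in (P2).

\begin{lemma}\label{lem:count}
Consider a closed record of $p$ with prediction $\psi$, trigger $\beta$
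and set of members $U$. Then $\psi\sqsubseteq\Phi_p(v)$ for every
$v\in U$. If $p$ is visited at a later stage, while it still has this
record, and $\beta\sqsubseteq\Gamma(\sigma)$, then some $v\in U$ is a
spare for $p$.
\end{lemma}

\begin{proof}
Let the record be opened at stage $t$ and receive its last member at
stage $s_0$. Let $s_1<\dots<s_k$ be the subsequent stages at which $p$
is visited, up to the visit in question. The record is closed at stage
$s_1$. From stage $t$ until then, $p$ does not fire and none of its
descendants is visited. So if $p$ is visited at a stage $t'$ with
$t\leq t'\leq s_0$, then no $t'$-old event precedes the visit at stage
$s_1$. Taking $t'=t$ in Lemma~\ref{lem:anchor}(i) gives the first
assertion.

A \emph{side} is a pair $(F,\Delta)$ which is either
$(\mathrm{id},\Gamma)$ or $(\Phi_q,\Psi_q)$ for some $q\in E(p)$. Fix a
side, and say that a string \emph{hits} $v\in U$ if it is comparable
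with $F(v)$. If $v$ became a member at stage $t'$, then it was a spare
for $p$, so $F(v)\perp F(\sigma_{t'})$. By Lemma~\ref{lem:anchor}(i),
the strings $F(v)$ for $v\in U$ are pairwise incomparable, and no use
added to $\Delta$ between stage $t'$ and the end of stage $s_0$ hits
$v$. Moreover, $\beta$ extends the value which $\Gamma(\sigma)$ had
when $v$ became a member.

Let $x_j$ be the current string, and $u_j$ the string handed to $p$, at
the visit at stage $s_j$. Call $v$ \emph{spoiled} on this side if it is
hit by $F(x_k)$, or by a use added to $\Delta$ after stage $s_0$ and
before the visit at stage $s_k$. Since $\beta\sqsubseteq\Gamma(\sigma)$
at that visit, a member which is spoiled on no side is still a spare
for $p$. There are $|E(p)|+1$ sides. So it suffices to show that at
most $3t+1$ members are spoiled on each side.

Call a string \emph{sharp} if it is not a proper initial segment of any
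$F(v)$ with $v\in U$. A sharp string hits at most one member, and its
extensions hit the same members as it does. Strings which are free for
$\Delta$ after stage $s_0$ are sharp, because each $F(v)$ is a use.

We claim that for $1\leq j\leq k$ there is a sharp string
$y_j\sqsupseteq F(\sigma_{s_{j-1}})$ which is an initial segment of
$F(x_j)$, of $F(u_j)$, and of every use added to $\Delta$ between the
end of stage $s_{j-1}$ and the visit at stage $s_j$. By
Lemma~\ref{lem:anchor}(ii), this interval contains no $s_{j-1}$-old
event. So for the side $(\mathrm{id},\Gamma)$ we may take
$y_j=\sigma_{s_{j-1}}$. Consider a side $(\Phi_q,\Psi_q)$. The strategy
$q$ fired at stage $s_{j-1}$. Let $t'$ be the next stage at which it
begins predicting, and let $y_j$ be the $\Phi_q$-image of its base at
that stage. Then $y_j$ extends $F(\sigma_{s_{j-1}})$, and it is sharp
because it is longer than $\sigma_{s_{j-1}}$. Nothing is added to
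$\Psi_q$ after stage $s_{j-1}$ and up to stage $t'$. At the end of
stage $t'$, the strategy $q$ has no records, and its descendants have
not been visited since stage $s_{j-1}$. Hence a $t'$-old event in our
interval would be $s_{j-1}$-old, so there is none. The claim follows
from Lemma~\ref{lem:anchor}(i) applied to $t'$.

Let $H_j$ be the set of members hit by $y_j$, so that $|H_j|\leq1$.
Call a string \emph{early} if $p$ handed it to its $f$-child before
stage $t$. There are at most $t$ early strings. Any string stored by an
$N$-strategy in the subtree of the $f$-child is either early or one of
the $u_i$, and each string is stored by at most one strategy.

If no strategy acts at stage $s_j$, where $j<k$, then
$\sigma_{s_j}\sqsupseteq x_j$, so $H_{j+1}=H_j$. If a strategy acts and
moves the current string to an extension of $x_i$ or $u_i$ for some
$i\leq j$, then $H_{j+1}=H_i$. The only other actions are those of
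$Q$-strategies created before stage $t$ and those of $N$-strategies
which store an early string. There are at most $2t$ such actions. Hence
\[
   |H_1\cup\dots\cup H_k|\leq 2t+1.
\]
Finally, consider a use added to $\Delta$ by a descendant of $p$ at
stage $s_j$. It is $F(x_j)$, or $F(u_i)$ for some $i\leq j$, or the
$F$-image of an early string. In the last case it is free when it is
added, and hence sharp. So these uses spoil at most $t$ members outside
$H_1\cup\dots\cup H_k$, which gives the bound $3t+1$.
\end{proof}

\begin{theorem}\label{thm:meet}
There are a 1-generic set $G\leT\emptyset'$ and a function $B<_T G$
such that every nonrecursive set $C\leT G$ computes a nonrecursive set
which is recursive in $B$.
\end{theorem}

\begin{proof}
Call a strategy \emph{true} if it is visited infinitely often; such a
strategy is never discarded. The root is true, and every true strategy
has a true child. For $N$- and $Q$-strategies this holds because they
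act at most once. For a true $M$-strategy, the $\infty$-child is true
if there are infinitely many firings. Otherwise the strategy eventually
waits forever or predicts forever, and its $w$- or $f$-child is true.

Let $\alpha$ be a true $N$- or $Q$-strategy, and let $t$ be the last
stage at which it is created or acts. It has no descendants at the end
of stage $t$. By Lemma~\ref{lem:anchor}, there is no $t$-old event, and
all later current strings extend $\sigma_t$. As there are infinitely
many such $t$, the limit $G=\lim_s\sigma_s$ exists, and
$G\leT\emptyset'$. We have $\sigma_t\sqsubseteq G$ for each such $t$,
and stage $t+1$ lengthens $\Gamma(\sigma_t)$. So the functional given
by $\Gamma$ is total on $G$. Let $B\in\ww$ be its value.

\smallskip
\noindent\emph{The requirements $Q_e$.}
If the true $Q_e$-strategy acts, then $G$ meets $W_e$. Otherwise its
base is an initial segment of $G$ with no extension in $W_e$. Thus $G$
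is 1-generic. In particular, since the current strings converge to $G$,
\begin{equation}\label{eq:tool}
   \parbox{0.8\textwidth}{$G$ meets every r.e.\ set which, for
   infinitely many $s$, contains an extension of $\sigma_s$.}
\end{equation}

\smallskip
\noindent\emph{The requirements $N_e$.}
Let $\alpha$ be the true $N_e$-strategy. If it acts, then
$u_\alpha\sqsubseteq G$, while $\Phi_e^B$ has an initial segment
incomparable with $u_\alpha$. If it never acts, then $G$ is
incomparable with $u_\alpha$. In that case $\Phi_e^B=G$ would give
$\Phi_e(\Gamma(\sigma))\perp u_\alpha$ at all late visits, and $\alpha$
would act. So $\Phi_e^B\neq G$ in both cases.

\smallskip
\noindent\emph{The requirements $M_e$.}
Suppose that $C=\Phi_e^G$ is total and nonrecursive, and let $p$ be the
true $M_e$-strategy. Since $C$ is total, $p$ cannot wait forever. Two
cases remain.

\smallskip
\noindent\emph{Case 1.}
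From some stage on, $p$ is always predicting. We show that $C\leT B$,
so that $C$ itself is the required set. The closed records of this
final period can be enumerated effectively. Let one of them have
prediction $\psi$ and trigger $\beta\sqsubseteq B$. If
$\psi\not\sqsubseteq C$, then at all late visits we have
$\beta\sqsubseteq\Gamma(\sigma)$ and $\psi\perp\Phi_p(\sigma)$. By
Lemma~\ref{lem:count}, $p$ would fire. Hence $\psi\sqsubseteq C$.

Since $C$ is total, the lengths of the predictions tend to infinity.
Fix $n$, and consider the r.e.\ set of strings $\tau$ such that
$\Gamma(\tau)$ eventually extends the trigger of a record whose
prediction has length at least $n$. By \eqref{eq:tool}, $G$ meets this
set. So $B$ computes $C$ by searching for such a record with trigger
$\beta\sqsubseteq B$.

\smallskip
\noindent\emph{Case 2.}
The strategy $p$ fires infinitely often. Put
\[
   D=\bigcup\{\delta:\langle p,\delta\rangle\text{ occurs in }B\}.
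\]
By Lemma~\ref{lem:legal}(iii), each such $\delta$ is an initial segment
of the value of $\Psi_p$ on $C$. An odd-numbered firing at stage $s$
puts a tag with $\lh(\delta)\geq s$ into $\Gamma(\sigma)$, so by
\eqref{eq:tool} these strings $\delta$ are unbounded in length. Hence
$D\in2^\omega$, $D\leT B$ and $D\leT C$.

Suppose that $D$ is recursive. Then the set $V$ of strings $\tau$ such
that $\Psi_p(\Phi_p(\tau))$ is eventually incomparable with $D$ is
r.e., and $G$ does not meet it. At each odd-numbered firing, the
strings $\sigma$ and $v$ receive incomparable values, so one of them is
in $V$. By \eqref{eq:base}, both extend the base of $p$, which extends
$\sigma_{t'-1}$, where $t'$ is the stage at which that base was chosen.
Now \eqref{eq:tool} shows that $G$ meets $V$, a contradiction. So $D$
is nonrecursive.
\end{proof}

\begin{corollary}\label{cor:meet}
There is a 1-generic degree below $\dg 0'$ which has neither the meet
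property nor the complementation property.
\end{corollary}

\begin{proof}
Let $\dg g$ and $\dg b$ be the degrees of $G$ and $B$ in
Theorem~\ref{thm:meet}. Then $\dg b<\dg g$, and taking $C=G$ shows that
$\dg b\neq\dg 0$. Every nonzero $\dg c\leq\dg g$ has a nonzero common
lower bound with $\dg b$, so the meet property fails. A complement of
$\dg b$ below $\dg g$ would be nonzero, so $\dg b$ has no complement.
\end{proof}

\end{document}
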